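\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Bb}{\overline{B}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\expap}{\exp_{\textup{ap}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a Hadamard-type theorem]
{A short proof of a Hadamard-type open map theorem\\ and of its applications to completeness of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

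\begin{abstract}
We prove the quantitative openness theorem of Bonfiglioli, Montanari and Morbidelli by differentiating the distance between a path and the image of a growing ball. The argument does not require the map to be a submersion. We then combine it with a direct computation on commutators of flows, and obtain self-contained proofs of their uniform ball-box theorem and of their extension of Palais' completeness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Hadamard's theorem draws a global conclusion from a bound on the differential: \emph{a $C^1$ map of $\R^n$ into itself whose differential has a uniformly bounded inverse is a diffeomorphism.} If the source has larger dimension than the target, only surjectivity can survive. Bonfiglioli, Montanari and Morbidelli \cite{BMM} proved a quantitative statement of this kind. They deduced from it a uniform ball-box theorem and an extension of a completeness theorem of Palais.

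The aim of this note is to give simpler proofs of these three results. We write $B$ and $\Bb$ for open and closed Euclidean balls. Manifolds are Hausdorff, finite dimensional and without boundary.

We begin with the open map theorem.

\begin{theorem}\label{open}
Let $M$ be a $C^2$ manifold with a $C^1$ Riemannian metric $g$. Let $x_0\in\R^q$, $0<C_0<\infty$ and $0<r_0\le\infty$. Suppose that $f:B(x_0,r_0)\to M$ is $C^1$ and that
\[
 df(x)\bigl(\Bb(0,C_0)\bigr)\supseteq\{v\in T_{f(x)}M: g(v,v)\le1\}\quad\text{for all $x\in B(x_0,r_0)$.}
\]
Then $f(B(x_0,r_0))$ contains the open Riemannian ball with center $f(x_0)$ and radius $r_0/C_0$.
\end{theorem}

This is \cite[Theorem~1.1]{BMM}, with the optimal radius $r_0/C_0$ in place of $r_0/(2C_0)$.

Two methods are known for such statements. The first one lifts paths horizontally, as in Hermann \cite{Hermann60}, Earle and Eells \cite{EE} and Rabier \cite{Rabier}; see the survey \cite{Gutu}. For $C^1$ maps the lifts are not unique, and in \cite{BMM} they are built from the Moore--Penrose inverse, Peano's theorem and the Ascoli--Arzel\`a theorem. The second method comes from the theory of metric regularity \cite{Ioffe}. There one minimizes a penalized distance to the point to be reached, in general through Ekeland's principle \cite{Ekeland}. On a manifold one also needs a local comparison between that distance and the Euclidean distance of a chart; see \cite{GJM} for this setting. The second method is short and gives the optimal radius too, so we claim no novelty for the constant.

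Our proof is a single differential inequality, $\varphi'\le L\varphi$, for the coordinate distance $\varphi(t)$ between a point $\gamma(t)$ of a given path and the image of a ball growing at speed $C_0$. The device is adapted from the flow-invariance theorems of Bony \cite{Bony} and Brezis \cite{Brezis}. It uses no lifting, no inverse function theorem, no variational principle and no property of the Riemannian distance except its definition. Moreover, unlike the two methods above, it does not need $df$ to be onto. This will shorten the application considerably.

We turn to control theory. Let $X_1,\dots,X_m$ be vector fields of class $C^s$, $s\ge1$, on a $C^{s+1}$ manifold $M$. Let $Y_1,\dots,Y_q$ be their nested commutators of length at most $s$, listed in any order. We assume that
\begin{equation}\label{invol}
 [Y_i,Y_j]=\sum_{k=1}^q c_{ij}^kY_k,\qquad\text{with $\abs{c_{ij}^k}\le C_1$ on $M$.}
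\end{equation}
The functions $c_{ij}^k$ need not be continuous, or even measurable. The Carnot--Carath\'eodory distance $\rho(x,y)$ is the infimum of the times $T$ for which $x$ is joined to $y$ by an absolutely continuous path $\gamma:[0,T]\to M$ with $\dot\gamma=\sum_jb_j(t)Y_j(\gamma)$ and $\abs{b(t)}\le1$ a.e. If the $X_i$ are complete, we can define $E_x:\R^q\to M$ by
\[
 E_x(h)=\expap(h_1Y_1)\circ\cdots\circ\expap(h_qY_q)\,x.
\]
Here $\expap$ is the approximate exponential, a product of flows of the $X_i$ that goes back to \cite{NSW} and is recalled in Section~\ref{families}.

\begin{theorem}\label{ballbox}
Let $X_1,\dots,X_m$ be complete and assume \eqref{invol}. Then there is $\e>0$, depending only on $m$, $s$ and $C_1$, such that
\[
 E_x(B(0,r))\supseteq B_\rho(x,r/2)\quad\text{for all $x\in M$ and $0<r\le\e$.}
\]
\end{theorem}

The case $r=\e$ is \cite[Theorem~1.2]{BMM}. The proof given there first regards the orbit of $x$ as a $C^2$ manifold with a $C^1$ Riemannian metric. It then imports the expansions of \cite[Theorem~3.5]{MM} and \cite[Theorems~3.8 and~3.11]{MMPot}, whose proofs have to be re-examined to see that the constants are uniform. Finally it selects a subfamily of the $Y_j$ with maximal wedge product.

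We need none of these steps. Orbits and subfamilies disappear because our openness argument applies directly in $M$. The expansions are replaced by the following observation. The velocity of \emph{any} product of flows is a polynomial in time whose coefficients are constant combinations of the $Y_j$, up to an error that is uniform on $M$. For a commutator of flows, the leading coefficient need not be computed. It can be read off in a chart from the classical formula for commutators of flows, where no uniformity is required.

As in \cite[Corollary~1.3]{BMM}, completeness follows.

\begin{corollary}\label{palais}
Under the hypotheses of Theorem~\ref{ballbox}, let $x\in M$ and $b\in L^\infty_{\mathrm{loc}}(\R,\R^q)$. Then the solution of $\dot\gamma=\sum_jb_j(t)Y_j(\gamma)$, $\gamma(0)=x$, is defined on all of $\R$.
\end{corollary}

When the $c_{ij}^k$ and the $b_j$ are constant, this is Palais' theorem \cite{Palais}: a finite dimensional Lie algebra generated by complete vector fields consists of complete vector fields.

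Apart from calculus and basic facts on ordinary differential equations, everything we use is proved below.

\section{The open map theorem}

\subsection{Preliminaries on subunit paths}
Let $M$ be a $C^2$ manifold. By a \emph{control structure} we mean a family of sets $K_y\subset T_yM$, $y\in M$, which near every point has the form
\begin{equation}\label{structure}
 K_y=\Bigl\{\sum_{j=1}^Nb_jZ_j(y):\abs b\le1\Bigr\}
\end{equation}
for some local $C^1$ vector fields $Z_1,\dots,Z_N$. These may be linearly dependent and need not span $T_yM$. In a small chart we thus have $K_y=Z(y)\Bb(0,1)$, where $Z$ is a bounded Lipschitz matrix function. An absolutely continuous path $\gamma$ is \emph{subunit} if $\dot\gamma(t)\in K_{\gamma(t)}$ for a.e.\ $t$. Such a path is locally Lipschitz in coordinates.

\subsection{Proof of Theorem \ref{open}}
We prove the theorem for an arbitrary control structure.

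\begin{proposition}\label{key}
Let $K$ be a control structure on $M$, and let $f:B(x_0,r_0)\to M$ be a $C^1$ map with
\begin{equation}\label{cover}
 df(x)\bigl(\Bb(0,C_0)\bigr)\supseteq K_{f(x)}\quad\text{for all $x\in B(x_0,r_0)$.}
\end{equation}
If $\gamma:[0,T]\to M$ is subunit, $\gamma(0)=f(x_0)$ and $C_0T<r_0$, then $\gamma(T)\in f(\Bb(x_0,C_0T))$.
\end{proposition}

\begin{proof}
By compactness, there is a largest $a\in[0,T]$ such that $\gamma(a)=f(z)$ for some $z\in\Bb(x_0,C_0a)$. Suppose that $a<T$. Work in a chart around $\gamma(a)$ in which $K_y=Z(y)\Bb(0,1)$ and $Z$ has Lipschitz constant $L$. For $t$ in a short interval $[a,a']$, with $a<a'\le T$, put
\[
 \varphi(t)=\min\bigl\{\abs{f(x)-\gamma(t)}:\abs{x-z}\le C_0(t-a)\bigr\}.
\]
Then $\varphi(a)=0$. Also $\varphi$ is Lipschitz, being the minimum of the equi-Lipschitz functions $t\mapsto\abs{f(z+(t-a)u)-\gamma(t)}$, $\abs u\le C_0$.

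For a.e.\ $t$, the derivative $\varphi'(t)$ exists and $\dot\gamma(t)=Z(\gamma(t))b$ for some $\abs b\le1$. Fix such a $t$ and a point $x$ attaining the minimum. By \eqref{cover}, there is $\xi$ with $\abs\xi\le C_0$ and $df(x)\xi=Z(f(x))b$. For small $\tau>0$ the point $x+\tau\xi$ competes in the minimum at time $t+\tau$. Hence
\[
\begin{aligned}
 \varphi(t+\tau)&\le\abs{f(x+\tau\xi)-\gamma(t+\tau)}\\
 &\le\varphi(t)+\tau\abs{Z(f(x))b-Z(\gamma(t))b}+o(\tau)\le(1+L\tau)\varphi(t)+o(\tau).
\end{aligned}
\]
Thus $\varphi'\le L\varphi$ a.e., and so $\varphi(a')=0$. Since $\Bb(z,C_0(a'-a))\subset\Bb(x_0,C_0a')$, this contradicts the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
The unit balls of $g$ form a control structure: take a local orthonormal frame in \eqref{structure}. A point at distance less than $r_0/C_0$ from $f(x_0)$ is reached by a subunit path in time $T<r_0/C_0$. Now apply Proposition~\ref{key}.
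\end{proof}

\begin{example}
The map $f(x)=x/C_0$ of $\R^q$ into itself shows that the radius in Theorem~\ref{open} cannot be increased.
\end{example}

\begin{example}
Proposition~\ref{key} fails if the fields in \eqref{structure} are only H\"older continuous. Take $M=\R$ and $Z_1=\abs y^{1/2}\p_y$. The map $f\equiv0$ satisfies \eqref{cover}, but the subunit path $\gamma(t)=t^2/4$ leaves its image.
\end{example}

\section{Applications to completeness in control theory}

\subsection{Involutive families and their flows}\label{families}
From now on the hypotheses of Theorem~\ref{ballbox} are in force. The flows $e^{tX_i}x$ are then of class $C^s$ on $\R\times M$. In coordinates, $[X,Y]=dY\,X-dX\,Y$. For words $w$ in the letters $1,\dots,m$, define recursively
\[
 X_{iw}=[X_i,X_w],\qquad \Gamma_t^i=e^{tX_i},\qquad
 \Gamma_t^{iw}=(\Gamma_t^w)^{-1}e^{-tX_i}\,\Gamma_t^w\,e^{tX_i}.
\]
The $Y_j$ are the fields $X_w$ of length $\abs w\le s$, and they are $C^1$. The approximate exponential is given by
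\begin{equation}\label{expap}
 \expap(\pm t^{\abs w}X_w)=(\Gamma_t^w)^{\pm1},\qquad t\ge0.
\end{equation}

Let $K_y=\{\sum_jb_jY_j(y):\abs b\le1\}$. This is a control structure, and each $K_y$ is compact, convex and symmetric. For any vector field $Z$ on $M$, set
\[
 \norm Z=\inf\{\lambda>0:Z(y)\in\lambda K_y\text{ for all }y\in M\}\in[0,\infty].
\]
This is a norm on the space where it is finite, and it controls the coordinates of $Z$ locally uniformly. We have $\norm{Y_j}\le1$, and \eqref{invol} gives $\norm{[X_i,Y_j]}\le\kappa:=qC_1$.

The symbol $\OO(t^k)$ stands for a family of vector fields of norm at most $Ct^k$ for $0\le t\le1$, where $C$ depends only on $m$, $s$ and $C_1$. It is therefore uniform on $M$. The symbol $o(\cdot)$ refers to a fixed point in a fixed chart.

For a diffeomorphism $\Phi$, let $(\Phi_*Z)(\Phi x)=d\Phi(x)Z(x)$. Recall that, if $X$ and $Z$ are $C^1$ and $X$ is complete, then
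\begin{equation}\label{lie}
 \frac{d}{dt}(e^{tX})_*Z=-(e^{tX})_*[X,Z].
\end{equation}

We need three facts. The first is a quantitative form of Hermann's invariance argument \cite{Hermann62}; related Gronwall estimates appear in \cite{Street,MMPot}. The second is Taylor's formula. The third is the classical commutator formula, for which see \cite{MaMi} and, in finite regularity, \cite{KL,FR}.

\step{Fact 1.} If $X=\pm X_i$ and $t\ge0$, then $\norm{(e^{tX})_*Z}\le e^{\kappa t}\norm Z$ for every vector field $Z$.

\begin{proof}
Fix $y\in M$ and a covector $p\in T_y^*M$. Define a $C^1$ curve $\eta$ in $\R^q$ by $\eta_j(t)=\langle p,((e^{tX})_*Y_j)(y)\rangle$. By \eqref{lie} and \eqref{invol}, each $\dot\eta_j(t)$ is a combination of the $\eta_k(t)$ with coefficients bounded by $C_1$. So $\abs{\dot\eta}\le\kappa\abs\eta$, and $\abs{\eta(t)}\le e^{\kappa t}\abs{\eta(0)}$.

Now $\abs{\eta(0)}$ is the maximum of $p$ on $K_y$, and $\abs{\eta(t)}$ is its maximum on $de^{tX}(K_{e^{-tX}y})$. As $p$ is arbitrary and $K_y$ is compact and convex, the latter set lies in $e^{\kappa t}K_y$.
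\end{proof}

\step{Fact 2.} If $\abs w\le s$, and $i^kw$ denotes $w$ preceded by $k$ copies of the letter $i$, then
\[
 (e^{\pm tX_i})_*X_w=\sum_{k=0}^{s-\abs w}\frac{(\mp t)^k}{k!}X_{i^kw}+\OO(t^{s+1-\abs w}).
\]
In particular, $(e^{\pm tX_i})_*Y_j=Y_j+\OO(t)$.

\begin{proof}
Put $n=s+1-\abs w$. By \eqref{lie}, for $k\le n$ the $k$-th time derivative of the left-hand side is $(\mp1)^k(e^{\pm tX_i})_*X_{i^kw}$. The field $X_{i^nw}$ has the form $[X_i,Y_j]$. Hence the $n$-th derivative is continuous and, by Fact~1, has norm at most $\kappa e^\kappa$ for $0\le t\le 1$. Apply Taylor's formula with integral remainder in each $T_yM$, using the convexity of $K_y$.
\end{proof}

\step{Fact 3.} If $\abs w=\ell\le s$, then at each point $x$ of any chart
\begin{equation}\label{comm}
 (\Gamma_t^w)^{\pm1}x=x\pm t^\ell X_w(x)+o(t^\ell)\quad\text{as $t\to0$.}
\end{equation}

\begin{proof}
The map $(t,x)\mapsto\Gamma_t^wx$ is $C^s$. So, if \eqref{comm} holds for $w$ with the plus sign, Taylor's formula in $t$ gives locally
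\[
 \Gamma_t^wx=x+t^\ell R(t,x),\quad\text{with $R\in C^{s-\ell}$ and $R(0,\cdot)=X_w$.}
\]
Replacing $x$ by $(\Gamma_t^w)^{-1}x$ then yields the case of the minus sign.

We prove the case of the plus sign by induction on $\ell$. It is clear for $\ell=1$. Suppose that it holds for a word $w$ of length $\ell<s$. Write $D_t=\Gamma_t^w$ and $F_t=e^{tX_i}$. Then $D_tx=x+t^\ell R(t,x)$ and $F_tx=x+tS(t,x)$, where $R$ and $S$ are $C^1$ and $S(0,\cdot)=X_i$. Therefore
\[
\begin{aligned}
 D_tF_tx-F_tD_tx&=t^\ell\bigl(R(t,F_tx)-R(t,x)\bigr)-t\bigl(S(t,D_tx)-S(t,x)\bigr)\\
 &=t^{\ell+1}\bigl(dX_w\,X_i-dX_i\,X_w\bigr)(x)+o(t^{\ell+1}).
\end{aligned}
\]
The map $(F_tD_t)^{-1}$ sends the two points on the left to $\Gamma_t^{iw}x$ and $x$. Its differential tends to the identity, locally uniformly, as $t\to0$. Hence $\Gamma_t^{iw}x-x=t^{\ell+1}X_{iw}(x)+o(t^{\ell+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{ballbox}}
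The \emph{velocity} of a family of diffeomorphisms $\Phi_t$ is the vector field $V_t$ defined by $\p_t\Phi_tx=V_t(\Phi_tx)$.

\step{Step 1.} We show that, for $\abs w=\ell\le s$, the velocity of $\Phi_t=(\Gamma_t^w)^{\pm1}$ is
\begin{equation}\label{velocity}
 V_t=\pm\ell t^{\ell-1}X_w+\OO(t^\ell).
\end{equation}

Consider the families of vector fields of the form
\begin{equation}\label{form}
 \sum_{\abs u\le s}\alpha_ut^{\abs u-1}X_u+\OO(t^s),\quad\text{with constant $\alpha_u$.}
\end{equation}
For $X=\pm X_i$, the operator $(e^{tX})_*$ preserves this form: use Fact~2 for the sum and Fact~1 for the remainder. By the chain rule, if $\Psi_t$ has velocity $U_t$, then $e^{tX}\Psi_t$ has velocity $X+(e^{tX})_*U_t$.

Now $\Phi_t$ is a product of such flows, and the number of factors is bounded in terms of $s$. By induction on the factors, $V_t$ has the form \eqref{form}, with $\alpha_u$ determined by $s$, the word $w$ and the sign. Grouping terms, we have
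\[
 V_t=\sum_{k=1}^st^{k-1}P_k+\OO(t^s),
\]
where the $P_k$ are $C^1$ vector fields with norms bounded in terms of $m$ and $s$.

Let $k\le\ell$, and suppose that $P_1,\dots,P_{k-1}$ vanish identically. Then $V_t=t^{k-1}P_k+\OO(t^k)$. In a chart around any point $x$ this gives $\p_t\Phi_tx=t^{k-1}(P_k(x)+o(1))$, so that
\[
 \Phi_tx=x+\frac{t^k}{k}P_k(x)+o(t^k)\quad\text{as $t\to0^+$.}
\]
Comparison with \eqref{comm} shows that $P_k\equiv0$ if $k<\ell$, and that $P_k=\pm\ell X_w$ if $k=\ell$. Induction on $k$ proves \eqref{velocity}.

\step{Step 2.} We show that $E_x$ is $C^1$ on $\R^q$ and that, for $\abs h\le1$,
\begin{equation}\label{dE}
 \p_{h_k}E_x(h)=\bigl(Y_k+\OO(\abs h^{1/s})\bigr)(E_x(h)),\qquad k=1,\dots,q.
\end{equation}

Let $A_k(\tau)=\expap(\tau Y_k)$, and let $\ell$ be the length of $Y_k$. Write $\tau=\pm t^\ell$ with $0<t\le1$, so that $t\le\abs\tau^{1/s}$. Dividing \eqref{velocity} by $d\tau/dt=\pm\ell t^{\ell-1}$, we find that $A_k(\tau)$ has velocity
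\begin{equation}\label{W}
 W_\tau^k=Y_k+\OO(\abs\tau^{1/s}),\qquad 0<\abs\tau\le1.
\end{equation}
By \eqref{expap}, the map $(\tau,y)\mapsto A_k(\tau)y$ is $C^1$ where $\tau\ne0$, and it is continuous on $\R\times M$ together with its differential in $y$. By \eqref{W}, its derivative in $\tau$ tends to $Y_k(y)$ locally uniformly as $\tau\to0$. The mean value theorem shows that the map is $C^1$ everywhere, with $W_0^k=Y_k$. Hence $E_x$ is $C^1$, and
\[
 \p_{h_k}E_x(h)=\bigl(A_1(h_1)_*\cdots A_{k-1}(h_{k-1})_*W^k_{h_k}\bigr)(E_x(h)).
\]
The composition $A_1(h_1)\cdots A_{k-1}(h_{k-1})$ consists of a bounded number of flows $e^{\pm tX_i}$ with $0\le t\le\abs h^{1/s}$. By Facts 1 and~2, each of them preserves the form $Y_k+\OO(\abs h^{1/s})$. This proves \eqref{dE}.

\step{Step 3.} We conclude. By \eqref{dE} and the definition of the norm, for each $x\in M$ and $\abs h\le1$ there is a $q\times q$ matrix $Q$ such that
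\[
 dE_x(h)\xi=\sum_{j=1}^q(\xi+Q\xi)_j\,Y_j(E_x(h))\quad\text{for all $\xi\in\R^q$,}\qquad \abs Q\le C_2\abs h^{1/s}.
\]
Here $\abs Q$ is the operator norm, and $C_2\ge1$ depends only on $m$, $s$ and $C_1$. Put $\e=(2C_2)^{-s}$. If $\abs h<\e$, then $\abs{(I+Q)^{-1}}\le2$, and hence
\[
 dE_x(h)\bigl(\Bb(0,2)\bigr)\supseteq K_{E_x(h)}.
\]
Let $0<r\le\e$. Every point of $B_\rho(x,r/2)$ is reached from $x=E_x(0)$ by a subunit path in time $T<r/2$. By Proposition~\ref{key}, with $C_0=2$ and $r_0=r$, that point belongs to $E_x(B(0,r))$. \qed

\begin{proof}[Proof of Corollary~\ref{palais}]
Suppose that the maximal forward solution is defined on $[0,T)$ with $T<\infty$. Let $\beta>0$ bound $\abs b$ a.e.\ on $[0,T]$, and choose $a\in[0,T)$ with $\beta(T-a)<\e/2$. By Theorem~\ref{ballbox},
\[
 \gamma([a,T))\subset B_\rho(\gamma(a),\e/2)\subset E_{\gamma(a)}(\Bb(0,\e)).
\]
The last set is compact, so $\gamma$ extends beyond $T$, a contradiction. Negative times are treated by replacing $b(t)$ with $-b(-t)$.
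\end{proof}

\subsection{Examples}
The first example carries out Step~1 by hand in the simplest case.

\begin{example}
Let $s=2$ and $\Gamma_t^{12}=e^{-tX_2}e^{-tX_1}e^{tX_2}e^{tX_1}$. Insert the four factors one at a time, starting from the right. Up to $\OO(t^2)$, the successive velocities are
\[
 X_1,\qquad X_1+X_2+tX_{12},\qquad X_2+2tX_{12},\qquad 2tX_{12},
\]
in agreement with \eqref{velocity}. For longer words, the comparison with \eqref{comm} spares us these cancellations.
\end{example}

The second example, whose vector fields are taken from \cite{BMM}, shows that the bound in \eqref{invol} cannot be weakened to a local one.

\begin{example}
On $\R^2$, the fields $X_1=xy\,\p_x$ and $X_2=xy\,\p_y$ are complete and satisfy $[X_1,X_2]=-xX_1+yX_2$. So the identity in \eqref{invol} holds for $s=1$, with locally bounded coefficients. On the diagonal, however, the flow of $X_1+X_2$ is governed by $\dot x=x^2$, and it blows up in finite time.
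\end{example}

\end{document}
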